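\documentclass{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\newcommand{\HL}{{\rm H}^1(\Lambda,\Lambda)}
\newcommand{\HB}{{\rm H}^1(B,B)}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ad}{ad}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exs}[Thm]{Examples}
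\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{The radical of the first Hochschild cohomology group of a monomial algebra, and the blocks for which this Lie algebra is simple}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand\abstractname{R\'esum\'e}
\begin{abstract}
Nous calculons le quotient semi-simple de $\HL$ pour toute alg\`ebre monomiale $\Lambda$ de dimension finie, sans hypoth\`ese sur les boucles ni sur la caract\'eristique. Nous d\'eterminons aussi les blocs $B$ de groupes finis tels que $\HB$ soit simple.
\end{abstract}
\renewcommand\abstractname{Abstract}
\begin{abstract}
We compute the semisimple quotient of the Lie algebra $\HL$ for every finite dimensional monomial algebra $\Lambda$, and decide when $\HL$ is solvable, semisimple or simple. This removes the hypothesis $L_{-1}=0$ from the theorems of Strametz. We also prove, for any block $B$ of any finite group, that $\HB$ is simple if and only if $B$ is nilpotent with an elementary abelian defect group of order at least $3$. This answers a question of Linckelmann and Rubio y Degrassi.
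\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification:} 16E40, 17B50, 20C20

\noindent{\bf Keywords:} Hochschild cohomology, Lie algebra, monomial algebra, block

\section{Introduction}

The derivations of an algebra $\Lambda$, taken modulo the inner ones, form the Lie algebra $\HL$. For a monomial algebra Strametz \cite{St} described a grading $\HL=\bigoplus_{i\ge-1}L_i$. Assuming $L_{-1}=0$, she computed the radical and gave criteria for solvability, semisimplicity and simplicity, extending results of Guil-Asensio and Saor\'{\i}n \cite{GAS}; see also \cite{SF}. The assumption may fail in positive characteristic, and the only such case settled in \cite{St} is $k[x]/(x^m)$. Later work gives solvability criteria for other classes of algebras \cite{ER,LR2,RSS} and describes the gentle case \cite{CSS}. It is also shown in \cite{LR2} that, for a quiver without parallel arrows, a simple $\HL$ can only be $\fsl_2$ or the Witt algebra. To our knowledge the radical has not been determined when $L_{-1}\neq0$.

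Our first purpose is to treat all monomial algebras. The semisimple quotient is no longer a product of algebras $\pgl_n$. These acquire coefficients in truncated polynomial rings, on which subalgebras of Witt algebras act (Theorem \ref{radical}). We deduce necessary and sufficient conditions, in terms of the quiver and its relations, for solvability, semisimplicity and simplicity (Corollary \ref{solvable}, Theorem \ref{semisimple}, Corollary \ref{simple}).

Strametz applied her results to groups with a normal cyclic Sylow $p$-subgroup, and found those for which ${\rm H}^1(kG,kG)$ is simple. Our second purpose is to remove this hypothesis too. Linckelmann and Rubio y Degrassi \cite{LR1} asked whether a block with simple first Hochschild cohomology must be nilpotent with an elementary abelian defect group. They proved this for blocks with one simple module, and Linckelmann and Wang \cite{LW} recently proved it for blocks with a normal defect group. We prove it for all blocks and all primes (Theorem \ref{blocks}), without the classification of finite simple groups.

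Section 2 studies the loops which contribute to $L_{-1}$, and section 3 contains the results on monomial algebras. Section 4 prepares some tools for group algebras, which section 5 applies to blocks. The last two sections do not depend on sections 2 and 3.

Throughout, $k$ is an algebraically closed field of characteristic $p\ge0$. The radical $\Rad L$ of a Lie algebra $L$ is its largest solvable ideal, and $L$ is semisimple if $L\ne0=\Rad L$. For $n\geq2$ the algebra $\pgl_n=\mathfrak{gl}_n/k1$ is semisimple, except that it is solvable for $n=p=2$. It is simple exactly when $p\nmid n$, and then $\pgl_n\simeq\fsl_n$. For $p>0$ let $W=\Der k[x]/(x^p)$ be the Witt algebra, which is simple for $p>2$.

In sections 2 and 3, $Q$ is a finite connected quiver and $\Lambda=kQ/I$ is finite dimensional, with $I$ generated by a minimal set $Z$ of paths of length $\ge2$. Paths are written from right to left.

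\section{Special loops and derivations}

Let $\D$ be the Lie algebra of derivations of $\Lambda$ which vanish on the vertices. Then $\HL$ is the quotient of $\D$ by the span of the $\ad\gamma$, where $\gamma$ is a vertex or an oriented cycle \cite{St}. For an arrow $b$ and a parallel path $\gamma$, let $(b,\gamma)$ be the derivation of $kQ$ sending $b$ to $\gamma$ and killing the vertices and the other arrows. The elements of $\D$ are the combinations of these which preserve $I$; terms with $\gamma\in I$ are zero.

The \emph{weight} of $(b,\gamma)$ is the sum of the arrows of $\gamma$ minus $b$, computed in $\mathbb ZQ_1$. Its \emph{degree} is the length of $\gamma$ minus $1$. Both define gradings of $\D$ and of $\HL$.

\begin{Def}
A loop $x$ at a vertex $e$ is \emph{special} if $\partial_x:=(x,e)$ lies in $\D$. All other arrows are \emph{ordinary}. For a loop $x$, let $\nu(x)$ be the least integer with $x^{\nu(x)}\in I$.
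\end{Def}

The $\partial_x$ form a basis of $L_{-1}$, and $[\partial_x,(b,\gamma)]=(b,\partial_x\gamma)$.

\begin{Lem}\label{special}
Let $x$ be a special loop.
\begin{enumerate}
\item If $x^m$ is a maximal run of $x$'s in a path $ux^mv\in I$ and $m\neq0$ in $k$, then $ux^{m-1}v\in I$. In particular $p>0$ and $p\mid\nu(x)$.
\item There is no other special loop at the vertex of $x$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i): Shortening different runs gives different paths, so nothing cancels in $\partial_x(ux^mv)$.

(ii): If $y$ is another one, take a shortest alternating word in $x,y$ which lies in $I$. By (i) its first letter can be deleted, a contradiction.
\end{proof}

Let $N$ be the ideal of $\Lambda$ generated by the ordinary arrows and the $p$-th powers of the special loops. Then $\Lambda/N$ is a product of copies of $k$ and of one algebra $k[x]/(x^p)$ for each special loop $x$.

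\begin{Lem}\label{N}
Every $D\in\D$ preserves $N$.
\end{Lem}

\begin{proof}
Let $D$ be homogeneous for the weight. If $b$ is ordinary and $D(b)\notin N$, then $b$ is a loop at some $e$, and $D$ is a multiple of $(b,e)$ or of $(b,x^j)$ with $x$ special and $j<p$. Bracketing $j$ times with $\partial_x$ gives $(b,e)\in\D$ in the second case also, which is absurd. Finally $D(x^p)\equiv px^{p-1}D(x)=0$ modulo $N$, as $\Lambda/N$ is commutative.
\end{proof}

So each special loop gives a Lie homomorphism $\rho_x:\HL\to W$. We call its image $\fg_x$.

In an expression $x^iby^j$ with $b$ ordinary, $x$ and $y$ denote the special loops at the terminus and the source of $b$; the exponent is $0$ if there is no such loop. We call this path \emph{short} if it contains no $p$-th power of a special loop. Short paths are not in $I$, by Lemma \ref{special}.

\begin{Def}
Write $b\to\gamma$ if $\gamma$ is parallel to the arrow $b$ and replacing any one occurrence of $b$ by $\gamma$ in a path of $I$ gives a path of $I$. As in \cite{GAS,St}, arrows $b,b'$ are \emph{equivalent} if $b\to b'$ and $b'\to b$. A \emph{class} is an equivalence class of ordinary arrows. A class $S$ is \emph{large} if $|S|\ge3$, or if $|S|=2$ and $p\ne2$.

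Let $X(S)$ be the set of special loops $x$ such that $b\to xb$ or $b\to bx$ for $b\in S$. Let $O_S$ be the polynomial ring on $X(S)$ modulo the $p$-th powers of the variables.
\end{Def}

Substitutions can be composed, so $X(S)$ does not depend on $b$. It has at most two elements. Clearly $b\to\gamma$ implies $(b,\gamma)\in\D$.

\begin{Lem}\label{subst}
Let $b\ne b'$ be ordinary arrows and $D\in\D$. If a short path $x^ib'y^j$ occurs in $D(b)$, then $b\to x^{i'}b'y^{j'}$ for all $i'\le i$ and $j'\le j$.
\end{Lem}

\begin{proof}
The component of $D$ of the relevant weight is a combination of terms $(b,x^lb'y^m)$. Apply it to a path of $I$. In each resulting path, the sequence of ordinary arrows shows which occurrence of $b$ was replaced, and the adjacent runs of special loops then determine $l$ and $m$. So nothing cancels, and $b\to x^ib'y^j$. Now bracket $(b,x^ib'y^j)\in\D$ with $\partial_x$ or $\partial_y$ and use induction on $i+j$.
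\end{proof}

\begin{Def}
Let $x$ be a special loop at $e$ and $r\ge1$. The graph $\Gamma_r(x)$ has a vertex $b^-$ for each ordinary arrow $b$ ending at $e$ with $x^rb\notin I$, and a vertex $c^+$ for each ordinary arrow $c$ starting at $e$ with $cx^r\notin I$. It has an edge with label $m\ge0$ between $b^-$ and $c^+$ whenever there are paths $u,v$ with
$$ucx^mbv\in I,\qquad ucx^{m+r}bv\notin I.$$
It is \emph{balanced} if some $k$-valued function $\mu$ on its vertices satisfies $\mu(c^+)-\mu(b^-)=m$ for every edge. Equivalently, $p$ divides the alternating sum of the labels along each cycle.
\end{Def}

In the last two definitions it suffices to test the paths of $Z$. For $\alpha\in k$ and any function $\mu$ on the vertices of $\Gamma_r(x)$, put
$$\Delta(\alpha,\mu)=\alpha(x,x^{r+1})+\sum\mu(b^-)(b,x^rb)-\sum\mu(c^+)(c,cx^r).$$

\begin{Lem}\label{gain}
We have $\Delta(\alpha,\mu)\in\D$ if and only if $\mu(c^+)-\mu(b^-)=\alpha m$ for every edge. Each element of $\D$ of weight $rx$ is the sum of such a derivation and a combination of terms $(d,x^idx^{r-i})$, with $d$ an ordinary loop and $0<i<r$.
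\end{Lem}

\begin{proof}
The listed terms are all those of weight $rx$. Consider the maximal runs of $x$'s in a path of $I$, including the empty ones. The terms $(d,x^idx^{r-i})$ lengthen two runs, whereas $\Delta(\alpha,\mu)$ lengthens one, so they cannot cancel each other. Lengthening a run at an end of the path gives a path of $I$. Lengthening an interior run $cx^mb$ has the coefficient $\alpha m+\mu(b^-)-\mu(c^+)$, and different runs give different paths.
\end{proof}

\begin{Prop}\label{gx}
The map $(\rho_x):\HL\to\prod_x\fg_x$ is onto, and
$$\fg_x=\begin{cases}
\langle\partial,x\partial\rangle&\text{if $p=2$ or $\Gamma_1(x)$ is not balanced},\\
W&\text{if $p\ge5$ and $\Gamma_2(x)$ is balanced},\\
\langle\partial,x\partial,x^2\partial\rangle\simeq\fsl_2&\text{otherwise.}
\end{cases}$$
\end{Prop}

\begin{proof}
The algebra $\fg_x$ is spanned by the images of $\partial_x$, of $(x,x)$ and of the $\Delta(\alpha,\mu)\in\D$, and the other $\rho_y$ kill these. For $2\le r+1<p$, Lemma \ref{gain} shows that $x^{r+1}\partial\in\fg_x$ exactly when $\Gamma_r(x)$ is balanced. It remains to note that $\partial$ and $x^3\partial$ generate $W$ if $p\ge5$.
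\end{proof}

\section{The Lie algebra $\HL$ of an arbitrary monomial algebra}

We let $\fg_x$ act on $O_S$ through the variable $x$ if $x\in X(S)$, and by zero otherwise.

\begin{Prop}\label{Phi}
There is a surjective Lie homomorphism with solvable kernel
$$\Phi:\HL\longrightarrow\Big(\prod_S\pgl_{|S|}\otimes O_S\Big)\rtimes\prod_x\fg_x,$$
where $S$ runs over the classes and $x$ over the special loops.
\end{Prop}

\begin{proof}
Let $C\neq\emptyset$ be the set of ordinary arrows from a vertex $e$ to a vertex $f$. Let $R$ be the polynomial ring on the set of special loops at $e$ or $f$, modulo their $p$-th powers. Define a surjective linear map $\lambda:fNe\to\bigoplus_{b\in C}Rb$ by sending $x^iby^j$ to $(x^iy^j)b$ and all other paths to $0$.

For $D\in\D$ let $M(D)$ be the $R$-linear map $b\mapsto\lambda(Db)$. Let $\rho(D)$ be the derivation of $R$ given by the $\rho_x(D)$, acting on coefficients. We claim that
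$$\lambda(Da)=(\rho(D)+M(D))\lambda(a)\qquad\text{for all paths }a\in fNe.$$
If $a$ has exactly one ordinary arrow, this is the Leibniz rule. If it has more, both sides vanish by Lemma \ref{N}. If $a=x^m$ with $m\ge p$, the left side is a multiple of $mx^{m-1}=0\in R$. This proves the claim. Hence $\rho+M$ is a Lie homomorphism.

By Lemma \ref{subst}, the matrix $M(D)$ is block triangular for the preorder $\to$ on $C$. Its diagonal blocks $M_S(D)$ are indexed by the classes $S\subset C$, and they are scalar over $R$ if $D$ is inner. Let $\Phi(D)$ consist of all the $M_S(D)$ modulo scalars, together with all the $\rho_x(D)$. This is a Lie homomorphism.

The off-diagonal entries of $M_S(D)$ lie in $O_S$ by Lemma \ref{subst}. So does the difference of the diagonal entries at $b$ and $b'$, since it is an off-diagonal entry of $M_S([D,(b,b')])$. Thus $\Phi$ takes values in the stated algebra. By composing substitutions, every matrix unit times a monomial of $O_S$ is the image of some $(b,x^ib'y^j)\in\D$. With Proposition \ref{gx} this gives surjectivity.

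The kernel of $\Phi$ in $\D$ is graded and has no part of degree $-1$. Its part of positive degree is therefore a nilpotent ideal of it. Its part of degree $0$ acts faithfully on $kQ_1$. This action is block triangular with scalar diagonal blocks on the span of the ordinary arrows, and zero on the quotient. So the kernel is solvable.
\end{proof}

Let $\X$ be the set of special loops $x$ satisfying one of the following conditions:
\begin{itemize}
\item $x\in X(S)$ for some large class $S$;
\item $p>2$ and $\Gamma_1(x)$ is balanced, that is, $\fg_x$ is simple.
\end{itemize}

\begin{Thm}\label{radical}
For every finite dimensional monomial algebra $\Lambda$, the map $\Phi$ induces an isomorphism
$$\HL/\Rad\HL\ \simeq\ \Big(\prod_{S\ \rm large}\pgl_{|S|}\otimes O_S\Big)\rtimes\prod_{x\in\X}\fg_x.$$
\end{Thm}

\begin{proof}
The omitted factors form a solvable ideal of the image of $\Phi$. So it suffices to show that an abelian ideal $\fa$ of the right side is zero. Write $\fp$ for the product over the large classes.

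The $\partial_x$, $x\in\X$, act on $\fp$ as commuting nilpotent operators with common kernel $\prod\pgl_{|S|}\otimes1$. This kernel has zero radical, so $\fa\cap\fp=0$. Hence $\fa$ centralizes $\fp$. An element centralizing each $\pgl_{|S|}\otimes1$ has no component in $\fp$. If it centralizes all of $\fp$, it has no component in $\fg_x$ either, for $x\in X(S)$ with $S$ large. Thus $\fa$ lies in a product of simple algebras $\fg_x$, and $\fa=0$.
\end{proof}

\begin{Cor}\label{solvable}
The Lie algebra $\HL$ is solvable if and only if no class is large and, when $p>2$, no special loop $x$ has $\Gamma_1(x)$ balanced.
\end{Cor}

Let $\ov Q$ be obtained from $Q$ by deleting the special loops and identifying parallel arrows. Let $\ov\Gamma_r(x)$ be obtained from $\Gamma_r(x)$ by identifying parallel arrows. We regard the empty graph as connected and balanced.

\begin{Thm}\label{semisimple}
For every finite dimensional monomial algebra $\Lambda$ with connected quiver, $\Rad\HL=0$ if and only if all the following conditions hold.
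\begin{enumerate}
\item $\ov Q$ is a tree. In particular all loops are special.
\item Parallel arrows are equivalent, and if $p=2$ no class has exactly two elements.
\item Every loop belongs to $\X$.
\item For every loop $x$, the graph $\ov\Gamma_r(x)$ is connected if $1\le r<\nu(x)$, and $\Gamma_r(x)$ is not balanced if $p\le r+1<\nu(x)$.
\item There is no substitution $b\to x^iby^j$ with $i,j\ge1$ and $x^iby^j\notin I$.
\end{enumerate}
In that case $\HL$ is the algebra displayed in Theorem \ref{radical}. It is semisimple as soon as $Q$ has a loop or two parallel arrows.
\end{Thm}

\begin{proof}
Suppose that the radical is zero. The independent derivations $\sum_{b\in S}(b,b)$, one for each class, are killed by $\Phi$, so they are inner. The inner derivations of degree $0$ form a space of dimension $|Q_0|-1$. The classes, regarded as edges, form a connected graph on $Q_0$, which must therefore be a tree. Moreover no nonzero factor was omitted in Theorem \ref{radical}. This gives (i)--(iii).

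Now assume (i)--(iii), so that the radical is $\ker\Phi$. We show, weight by weight, that this kernel vanishes exactly when (iv) and (v) hold. A path contains at most one arrow of each class. The only terms to consider are $(x,x^{r+1})$ and $(b,x^ib'y^j)$.

In the weights $-x$ and $b'-b\neq0$ the map $\Phi$ is injective. In weight $0$ it is injective on $\HL$ by the dimension count above.

\emph{Weights $ix+jy+b'-b$ with $i,j\ge1$.} Here there are no inner derivations. A nonzero derivation of such a weight gives $b\to x^ib'y^j\notin I$ for some $b,b'$, so (v) fails. Conversely, if (v) fails for $b\in S$, then $\sum_{b\in S}(b,x^iby^j)$ is a nonzero element of $\ker\Phi$.

\emph{Weights $rx$ with $1\le r<\nu=\nu(x)$.} The derivations are the $\Delta(\alpha,\mu)$ of Lemma \ref{gain}, where we take $\alpha=0$ if $r+1=\nu$. The inner ones are the multiples of $\ad x^r=\Delta(0,1)$. The map $\Phi$ kills $\Delta(\alpha,\mu)$ exactly when
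$$(\alpha=0\text{ or }r+1\ge p)\quad\text{and}\quad(\mu\text{ is constant on each class, or }r\ge p).$$
Equivalent arrows have the same neighbours in $\Gamma_r(x)$, with the same labels. So $\mu$ is automatically constant on each class which meets an edge.

If $\ov\Gamma_r(x)$ is disconnected, take $\alpha=0$ and let $\mu$ be the indicator function of a component. If $\Gamma_r(x)$ is balanced and $p\le r+1<\nu$, take $\alpha=1$ and a solution $\mu$ vanishing on the isolated vertices. In both cases we get a nonzero element of $\ker\Phi$. So (iv) is necessary.

Conversely assume (iv). We claim that $\ov\Gamma_r(x)$ has no isolated vertex if $p\le r<\nu$. Indeed $\Gamma_{\nu-2}(x)$ is then not balanced, so it has an edge. Hence $x^{\nu-2}b,\ cx^{\nu-2}\notin I$ for some $b,c$. By Lemma \ref{special} also $x^{\nu-1}b,\ cx^{\nu-1}\notin I$. The connected graph $\ov\Gamma_r(x)$ thus has at least two vertices, which proves the claim. It follows, for every $r$, that an element $\Delta(\alpha,\mu)$ killed by $\Phi$ has $\alpha=0$ and $\mu$ constant on classes. By connectedness $\mu$ is constant, so the derivation is inner.

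\emph{Weights $rx+b'-b$ with $r\ge1$ and $b\ne b'$.} For $r<p$ the map $\Phi$ is injective. For $r\ge p$, a nonzero derivation gives $b\to x^rb\notin I$ or $b\to bx^r\notin I$. The class of $b$ is then isolated in $\ov\Gamma_r(x)$, which (iv) excludes.
\end{proof}

If $L_{-1}=0$, conditions (iii)--(v) are empty and we recover the criterion of \cite{St}. The algebra in Theorem \ref{radical} is simple exactly when it has a single factor and this factor is simple. Hence:

\begin{Cor}\label{simple}
The Lie algebra $\HL$ is simple if and only if conditions {\rm(i)--(v)} hold and one of the following cases occurs.
\begin{itemize}
\item $Q$ has no loop, exactly one class has $n\ge2$ elements, and $p\nmid n$. Then $\HL\simeq\fsl_n$.
\item $Q$ has exactly one loop $x$ and no two parallel arrows. Then $\HL\simeq\fg_x$, which is $\fsl_2$ or $W$.
\end{itemize}
\end{Cor}

\begin{Exs}
Let $Q$ be $1\stackrel{b}{\to}2\stackrel{c}{\to}3$ with a loop $x$ at $2$, and let $p\ge5$. For $Z=\{x^p,cb\}$, each $\Gamma_r(x)$ with $r<p$ is a single edge, so $\HL\simeq W$. For $Z=\{x^p,cb,cxb\}$, the graph $\Gamma_1(x)$ is a single edge and $\Gamma_2(x)$ is a double edge with labels $0$ and $1$, so $\HL\simeq\fsl_2$.

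Let $Q$ consist of $n\ge3$ arrows $1\to2$ and a loop $x$ at $2$, with $Z=\{x^p\}$. Then $\HL\simeq(\pgl_n\otimes k[x]/(x^p))\rtimes W$. This is semisimple even for $p=2$, where $W$ is solvable.
\end{Exs}

\section{Derivations of group algebras}

From now on $p>0$ and $G$ is a finite group. We write $x=x_px_{p'}$ for the decomposition of $x\in G$, $G_p$ for the set of $p$-elements, and $\hat X$ for the sum of a subset $X$. The \emph{section} of $t\in G_p$ consists of the $x$ with $x_p$ conjugate to $t$. Let $\tau(a)$ be the coefficient of $1$ in $a\in kG$, and let $\Br_T$ be the Brauer homomorphism. We shall use three known facts.
\begin{itemize}
\item[(F1)] A central element $z$ of $kG$ is nilpotent if and only if $z\hat G_p=0$ (see \cite{Ku}).
\item[(F2)] Let $T$ be a $p$-subgroup and $i$ a primitive idempotent of $(kG)^T$ with $\Br_T(i)=0$. Then $i={\rm Tr}_R^T(j)$ for some $R<T$ and an idempotent $j\in(kG)^R$ whose $|T:R|$ conjugates are orthogonal. This is Puig's form of Green's theorem \cite[\S23]{Th}.
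\item[(F3)] Let a block have defect group $P$ and central character $\omega$. If $\omega(z)\ne0$, then some $x\in C_G(P)$ with $x_p\in P$ occurs in $z$. Indeed $\omega$ factors through $\Br_P$ and a block of $kC_G(P)$ with defect group ${\rm Z}(P)$. By Brauer's second main theorem this block annihilates the class sums with $p$-part outside ${\rm Z}(P)$.
\end{itemize}

Put $\cH=\cH(G)={\rm H}^1(kG,kG)$. We use the same letter for a derivation and its class. The space $\cH$ is a module over the centre ${\rm Z}(kG)$, and acts on it by derivations.

To $D$ we attach the cocycle $d(g)=D(g)g^{-1}$. This identifies $\cH$ with ${\rm H}^1(G,kG)$ for the conjugation action. By Shapiro's Lemma, $D\in\cH$ is determined by the conjugation invariant family of homomorphisms
$$D_x:C_G(x)\to k,\qquad D_x(g)=\tau(x^{-1}d(g))\qquad(x\in G).$$
The \emph{support} of $D$ is $\{x\mid D_x\ne0\}$. A partition of $G$ into unions of conjugacy classes decomposes $D$ into components. For central $v\in G$ we have $D(v)=v\sum_xD_x(v)x$.

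The same description applies to any permutation module. A $G$-linear map $\theta(x)=\sum_y\theta_{y,x}\,y$ between permutation modules acts on ${\rm H}^1$ by
\begin{equation}\label{push}
(\theta D)_y(g)=\sum_x\theta_{y,x}\,D_x(g^{l(x)}).
\end{equation}
Here $g$ fixes $y$, and $x$ runs over representatives of the $\langle g\rangle$-orbits, of lengths $l(x)$. The reason is that the coefficient of $x$ in $d(g^{l(x)})$ is the sum of the coefficients of $d(g)$ along the orbit.

Call $D$ \emph{divergence free} if $\tau\circ D=0$, that is, if $D_x(x)=0$ for all $x$. The next Lemma is a special case of the Batalin--Vilkovisky identities \cite{Tr,BKL}.

\begin{Lem}\label{BV}
Let $D,E$ be divergence free, with cocycles $d,d'$.
\begin{enumerate}
\item For central $z$ we have $D(z)=\sum_x(zD)_x(x)\,x$.
\item We have $[D,E]_x(g)=c(x,g)-c(g,x)$, where $c$ is the $2$-cocycle of $C_G(x)$ given by $c(g,h)=\tau(x^{-1}d(g)\,gd'(h)g^{-1})$. In particular $[D,E]_x=0$ if $x_p=1$.
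\end{enumerate}
\end{Lem}

\begin{proof}
We use $\tau(aD(b))=-\tau(D(a)b)$.

(i): We have $\tau(x^{-1}D(z))=-\tau(D(x^{-1})z)=\tau(x^{-1}zd(x))$.

(ii): With $a=(xg)^{-1}$,
$$[D,E]_x(g)=\tau(a[D,E](g))=\tau(D(g)E(a))-\tau(D(a)E(g))=c(g,a)-c(a,g).$$
On the abelian group $\langle x,g\rangle$, the antisymmetrization of a $2$-cocycle is alternating and biadditive. Both assertions follow.
\end{proof}

\begin{Lem}\label{brauer}
Let $u\in G$ have order $p$, let $H=C_G(u)$, and let $\pi:kG\to kH$ be the projection. For $D\in\cH(G)$ put $D^H=\pi D|_{kH}\in\cH(H)$, so that $(D^H)_x$ is the restriction of $D_x$.
\begin{enumerate}
\item If $\theta:kG\to kG$ is linear and commutes with conjugation, then $(\theta D)^H=\theta^HD^H$, where $\theta^H=\pi\theta|_{kH}$.
\item If $D,E$ are divergence free and $z$ is central, then $[D,E]^H=[D^H,E^H]$ and $D^H(\pi z)=\pi(D(z))$.
\end{enumerate}
\end{Lem}

\begin{proof}
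Let $u\in T\le H$, and let $X$ be a $T$-set on which $u$ has no fixed point. Then any invariant linear form $kX\to k$ induces zero on ${\rm H}^*(T,-)$. Indeed, on an orbit $T/R$ it induces a multiple of the transfer from $R$ to $T$. This factors through the transfer from $R$ to $R\times\langle u\rangle$, which is zero because the corresponding restriction is onto.

Fix $x\in H$ and $T=C_H(x)$. For (i), apply this remark to $X=G\setminus H$ and the form $y\mapsto\theta_{x,y}$.

For (ii), the restriction of $c$ to $T$ is the image of $d\cup d'$ under the indicator function of $\{(y,y')\in G\times G\mid yy'=x\}$. The pairs fixed by $u$ give the cocycle attached to $D^H$ and $E^H$. The others contribute a coboundary, whose antisymmetrization on commuting elements is zero. The last formula follows from (i) and Lemma \ref{BV}(i).
\end{proof}

The analogue of the next Lemma for the centre is classical \cite{Ku}. It is applied to Hochschild cohomology in \cite{ABR,An}.

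\begin{Lem}\label{sections}
Let $e$ be a central idempotent of $kG$, $t\in G_p$ and $D\in\cH$. If $D$ vanishes on the section of $t$, or if $\Br_{\langle t\rangle}(e)=0$, then $eD$ vanishes on that section. In particular the decomposition of $\cH$ by sections commutes with $e$.
\end{Lem}

\begin{proof}
For an abelian $p$-subgroup $T\ni t$ and $a\in(kG)^T$, define a homomorphism $f_T(a):T\to k$ by $g\mapsto\tau(at^{-1}d(g))$. It depends only on the class of $D$. For $b\in(kG)^T$ we have $bd(g)-d(g)b=gD(b)g^{-1}-D(b)$, and hence $f_T(ab)=f_T(ba)$.

Let $x_p=t$, $x_{p'}=s$, let $g$ be a $p$-element of $C_G(x)$, and put $T=\langle t,g\rangle$. Then $(eD)_x(g)=f_T(es^{-1})(g)$, and $s^{-1}$ is a combination of idempotents of $k\langle s\rangle$. So it suffices to prove $f_T(i)=0$ for all $T$ and all primitive idempotents $i\in(kG)^T$; under the second hypothesis we consider only those with $i=ie$. We use induction on $|T|$.

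Suppose $\Br_T(i)=0$ and write $i={\rm Tr}_R^T(j)$ as in (F2). If $t\in R$, then $f_T(i)$ is the transfer of $f_R(j)=0$. If $t\notin R$, modify $D$ by an inner derivation so that it kills the orthogonal conjugates $j'$ of $j$. These then commute with $d(g)$ for $g\in T$. Thus $\tau(j't^{-1}d(g))=\tau(j't^{-1}j'd(g))=0$, and $f_T(i)=0$.

Suppose $i_0=\Br_T(i)\ne0$; this happens only under the first hypothesis. In $(kG)^T$ the idempotent $i_0$ is the sum of a conjugate of $i$ and of primitive idempotents killed by $\Br_T$. So $f_T(i)=f_T(i_0)$. As $i_0$ equals all its $p^n$-th powers, it is congruent modulo commutators of $kC_G(T)$ to a combination of $p$-regular elements $s\in C_G(T)$. Finally $f_T(s)=D_{ts^{-1}}|_T=0$.
\end{proof}

\section{Application to blocks with an arbitrary defect group}

The idea is that $\HB$ is stable under many operators which come from the group, and that a simple Lie algebra of divergence free classes cannot be stable under all of them. We need two families of linear maps $kG\to kG$ commuting with conjugation.

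For $n\ge1$ and $m\ge0$, let $\theta_{n,m}(y)=y_p^m\,y_{p'}$ if $y_p$ has order $p^n$, and $\theta_{n,m}(y)=0$ otherwise. For $D\in\cH$, let
$$\theta_D(y)=\sum_{x\,:\ [x,y_p]=[x_p,y]=1}D_x(y_p)\,xy$$
if $y_p$ has order $p$, and $\theta_D(y)=0$ otherwise.

\begin{Def}
A Lie subalgebra $\fl$ of $\cH(G)$ is \emph{admissible} if there is a central idempotent $e$ with $\fl\subset e\cH$ such that, for all $D,E\in\fl$:
\begin{itemize}
\item[(A1)] $D$ is divergence free and $D(\hat G_p)=0$;
\item[(A2)] $e\,\theta_{n,m}D\in\fl$ for all $n,m$;
\item[(A3)] $e\,\theta_DE\in\fl$.
\end{itemize}
A Lie algebra is \emph{strongly semisimple} if all its quotients have zero radical.
\end{Def}

Direct products of simple Lie algebras are strongly semisimple, and strongly semisimple algebras are perfect.

\begin{Prop}\label{key}
An admissible strongly semisimple Lie algebra is zero.
\end{Prop}

\begin{proof}
Let $\fl\subset e\cH(G)$ be a counterexample with $|G|$ minimal. Let $\fm$ be the radical of ${\rm Z}(kG)$, and let $V$ be the group of central $v\in G$ with $v^p=1$.

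We will repeatedly use the following remark. Let a derivation map $kG$ into a nilpotent ideal $\fa$ and act nilpotently on $\fa/\fa^2$. Then it is nilpotent, by the Leibniz rule. Taking $\fa=\fm kG$, this applies to any class in $\fm\cH$ which acts nilpotently on $\fm/\fm^2$. By Engel's Theorem, an ideal of $\fl$ consisting of classes of nilpotent derivations is nilpotent, hence zero.

\medskip\noindent\emph{Step 1: the supports.}
Let $u$ be a non-central element of order $p$ and $H=C_G(u)$. By Lemma \ref{brauer} the image of $\fl$ in $\cH(H)$ is an admissible quotient of $\fl$, since $\pi\hat G_p=\hat H_p$, $(\theta_{n,m})^H=\theta_{n,m}$ and $(\theta_D)^H=\theta_{D^H}$. By minimality this image is zero.

Let $x$ be in the support of $D\in\fl$. Since $\fl$ is perfect, $x_p\ne1$ by Lemma \ref{BV}. If $x_p$ has order $p^n$, put $w(x)=x_p^{p^{n-1}}$. As $C_G(x)\le C_G(w(x))$, the preceding paragraph shows that $w(x)\in V$. In particular $V\neq1$, and we can write
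$$D=D'+\sum_{1\ne w\in V}D^w,\qquad D'=\sum_{1\ne u\in V}u\,Y_u(D).$$
Here $Y_u(D)$ is supported on $p$-regular elements, and $D^w$ on elements $x$ with $x_p^p\ne1$ and $w(x)=w$. All these classes lie in $e\cH$ by Lemma \ref{sections}.

By (A2), the classes $D'=\theta_{1,1}D$ and $\sum_uY_u(D)=\theta_{1,0}D$ lie in $\fl$. The second has $p$-regular support, so it is zero. Therefore
\begin{equation}\label{Dprime}
D'=\sum_u(u-1)Y_u(D).
\end{equation}

\medskip\noindent\emph{Step 2: $wD^w=D^w$.}
For $z\in\fm$, (F1) and (A1) give $D(z)\hat G_p=D(z\hat G_p)=0$, so $D(z)\in\fm$. Thus $\fl$ maps ${\rm Z}(kG)$ into $\fm$. Put
$$\fn=\{z\in\fm\mid E(z)\in\fm\text{ for all }E\in\cH\}.$$
This is an ideal of ${\rm Z}(kG)$ containing $\fm^2$. It is $\fl$-stable, because $ED=DE+[E,D]$. So $\fl\cap\fn\cH$ is an ideal of $\fl$. Its elements map $\fm$ into $\fn$ and $\fn$ into $\fm^2$. Hence $\fl\cap\fn\cH=0$.

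We claim that, for every block idempotent $b$,
\begin{equation}\label{inn}
bD^w\ne0\quad\Longrightarrow\quad(w-1)b\in\fn.
\end{equation}
By Lemma \ref{sections} there is a $p$-element $t$ with $w\in\langle t^p\rangle$ and $\Br_{\langle t\rangle}(b)\ne0$. Let $E\in\cH$. If $x\in C_G(t)$, then $w$ is a $p$-th power in $C_G(x)$, so $E_x(w)=0$. Therefore $\Br_{\langle t\rangle}(E(w))=0$. So $bE(w)$ is not a unit of the local algebra ${\rm Z}(kGb)$, which proves (\ref{inn}).

It follows that
$$\sum_{n\ge2}(\theta_{n,1+p^{n-1}}-\theta_{n,1})D=\sum_w(w-1)D^w\in\fl\cap\fn\cH=0.$$
The summands on the right have disjoint supports, so each is zero. In particular
\begin{equation}\label{values}
D^w(v)\in(w-1)^{p-1}kG\qquad\text{for all }v\in V.
\end{equation}

\medskip\noindent\emph{Step 3: $D'=0$.}
Let $\fq\subset\fm$ be the ideal of ${\rm Z}(kG)$ generated by $\fn$ and the $v-1$, $v\in V$. By (\ref{inn}) and (\ref{values}), the central element $D^w(v)$ lies in $\fn kG$. Its image under any derivation is central and lies in $\fm kG$, hence in $\fm$. So $D^w(v)\in\fn$. Consequently $D-D'$ maps $\fq$ into $\fn$. In view of (\ref{Dprime}), $\fq$ is $\fl$-stable and $D$ acts on $\fq/\fn$ as $D'$ does.

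Let $D,E\in\fl$. For $1\ne u\in V$ and $p$-regular $s$ we have $\theta_{D'}(us)=D'(u)s$. Hence $F=\sum_uD'(u)Y_u(E)$ equals $e\,\theta_{D'}E$, and lies in $\fl$ by (A3). For $z\in\fq$,
$$F(z)=\sum_uD'(u)\,Y_u(E)(z)\equiv D'\Big(\sum_u(u-1)Y_u(E)(z)\Big)=D'E'(z)\pmod{\fm^2}.$$
So the image of $\fl$ in ${\rm End}(\fq/\fn)$ is closed under composition. A nonzero finite dimensional associative algebra, unital or not, is never perfect as a Lie algebra: either it is nilpotent, or it maps onto a matrix algebra, which has a trace. Thus $\fl$ maps $\fq$ into $\fn$.

The elements of the ideal $\fl\cap\fq\cH$ now map each term of $\fm\supset\fq\supset\fn\supset\fm^2$ into the next. This ideal is therefore zero, and it contains $D'$.

\medskip\noindent\emph{Step 4: passage to $\ov G=G/V$.}
Let $\fa$ be the kernel of $kG\to k\ov G$. By Step 3 and (\ref{values}), each $D\in\fl$ preserves $\fa$. We obtain a Lie homomorphism $D\mapsto\ov D$ into $\cH(\ov G)$, and we show that its image is admissible for $\ov e$.

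Let $xV$ be a coset which meets the support of $D$. On this coset the function $w$ is constant, and $\ov x_p$ has order $|x_p|/p$. By Step 2 we can define, for $h\in C_G(x)$,
$$\sigma_D(x,h)=\sum_{y\in xV/\langle w(x)\rangle}D_y(h).$$
This sum vanishes in each of the following cases:
\begin{itemize}
\item[(a)] $h$ is a $p$-th power in $C_G(x)$, for instance $h\in\langle w(x)\rangle$;
\item[(b)] some $r\in C_G(h)$ has $[r,x]\in V\setminus\langle w(x)\rangle$.
\end{itemize}
In case (b) the reason is that $y\mapsto D_y(h)$ is invariant under translation by $[r,x]$.

An element $g$ with $[g,x]\in V$ acts on $xV$ by a translation. Apply (\ref{push}) to $kG\to k\ov G$, and use the invariance under $w(x)$. We get
\begin{equation}\label{bar}
\ov D_{\ov x}(\ov g)=\begin{cases}\sigma_D(x,g^p)&\text{if $[g,x]$ generates $\langle w(x)\rangle$},\\0&\text{otherwise.}\end{cases}
\end{equation}
On the remaining cosets $\ov D$ vanishes.

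(A1): Taking $g=x$ in (\ref{bar}) shows that $\ov D$ is divergence free. Steps 2 and 3 give $\hat VD=0$, so $D(\hat V)=0$ by Lemma \ref{BV}. Write $\hat G_p=\hat Vc$, where $c$ lifts the sum of the $p$-elements of $\ov G$. Then $\hat VD(c)=0$, that is, $\ov D(\ov c)=0$.

(A2): The class $\ov e\,\theta_{n,m}\ov D$ is the image of $e\,\theta_{n+1,m}D$. Indeed both have the same inflation to ${\rm H}^1(G,k\ov G)$, and inflation is injective in degree $1$.

(A3): We show that $\theta_{\ov D}\ov E=0$. By (\ref{push}), its values are sums of products $\ov D_{\ov x}(\ov y_p)\,\ov E_{\ov y}(\ov h)$. In these $\ov y_p$ has order $p$, we have $[\ov x,\ov y_p]=[\ov x_p,\ov y]=1$, and $\ov h$ commutes with $\ov x$ and $\ov y$. Suppose that such a product is nonzero. Then $w(y)=y_p^p$. By (\ref{bar}), $[x,y_p]$ generates $\langle w(x)\rangle$ and $\sigma_D(x,w(y))\ne0$. So $\langle w(x)\rangle\ne\langle w(y)\rangle$ by (a).

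Commutators with values in $V$ are bimultiplicative. Thus $[x_p,y]=[x_p,y_p]=[x,y_p]$ lies outside $\langle w(y)\rangle$, and $x_p$ commutes with $h^p$. By (b) we get $\sigma_E(y,h^p)=0$, contradicting (\ref{bar}).

By minimality of $G$, we conclude that $\ov D=0$ for all $D\in\fl$.

\medskip\noindent\emph{Step 5: conclusion.}
Each $D\in\fl$ is now represented by a derivation with values in the nilpotent ideal $\fa$. It acts $k\ov G$-linearly on $\fa/\fa^2$, which is generated by the $v-1$. It suffices to show that this action is nilpotent, for then $\fl=0$. If $p>2$ the action is zero, by (\ref{values}).

Let $p=2$. For $1\ne v\in V$ we have
$$D(v-1)\equiv\sum_w(w-1)a_{w,v}\pmod{\fa^2},\qquad a_{w,v}=\sum_{\ov x\,:\ w(x)=w}\sigma_D(x,v)\,\ov x\in{\rm Z}(k\ov G).$$
The matrix $(a_{w,v})$ is nilpotent if all products $a_{w,v}a_{v,v'}$ are nilpotent. Suppose that one of them is not. Then some central character of $k\ov G$ is nonzero on both factors; let $P$ be a defect group of its block. By (F3) there are $x,y$ such that $\ov x,\ov y$ centralize $P$, have their $2$-parts in $P$, and
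$$w(x)=w,\quad\sigma_D(x,v)\ne0,\qquad w(y)=v,\quad\sigma_D(y,v')\ne0.$$
By (a) we have $v\ne w$. By (b), the element $[x,y_p]=[x_p,y]$ lies in $\langle w\rangle\cap\langle v\rangle=1$. So $y_p\in C_G(x)$, and $v$ is a square in $C_G(x)$. This contradicts (a).
\end{proof}

The following Lemma uses Lie ideals defined by the centre, in the spirit of \cite{LR1}.

\begin{Lem}\label{dichotomy}
Let $B$ be a block of $kG$, let $\fm$ be the radical of ${\rm Z}(B)$, and suppose that $L=\HB$ has zero radical. Then $\fm L=0$, or $B$ is nilpotent with an elementary abelian defect group.
\end{Lem}

\begin{proof}
By Morita invariance we may compute in the basic algebra $A$ of $B$, which is symmetric. If $J\subset\fm$ is an $L$-stable ideal of ${\rm Z}(A)$, then $JL$ is an ideal of $L$ with $[J^iL,J^jL]\subset J^{i+j}L$. Hence $JL=0$. So we are done if $\fm$ is stable.

Otherwise some $D(z)$ is a unit, and $JL=0$ forces $J=0$. Thus ${\rm Z}(A)$ has no stable ideal other than $0$ and itself. Let $C$ be the ideal of $A$ generated by the commutators. It is stable under derivations, and proper since $A$ is basic. Its annihilator $C^\perp$ is therefore nonzero and stable, and it lies in $[A,A]^\perp={\rm Z}(A)$. So it contains $1$, and $A$ is commutative.

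By \cite{OT}, a block whose radical is generated by central elements is nilpotent with an abelian defect group $P$. Then $A\simeq kP$ by \cite{Pu}. For $z\in\fm$ the ideal $z^pA$ is stable, hence zero. So $P$ has exponent at most $p$.
\end{proof}

\begin{Thm}\label{blocks}
For a block $B$ of any finite group algebra $kG$, these assertions are equivalent:
\begin{enumerate}
\item $\HB$ is a simple Lie algebra.
\item $\HB$ is a nonzero direct product of simple Lie algebras.
\item $\HB$ is nonzero and strongly semisimple.
\item $B$ is nilpotent, with an elementary abelian defect group of order $p^n\ge3$.
\end{enumerate}
In that case $\HB$ is the Jacobson--Witt algebra $\Der k[x_1,\ldots,x_n]/(x_1^p,\ldots,x_n^p)$.
\end{Thm}

\begin{proof}
A nilpotent block with elementary abelian defect group $P$ is Morita equivalent to $kP$ \cite{Pu}. The algebra $\Der kP$ is simple if $|P|\ge3$ \cite{Ja}, and solvable otherwise. This gives (iv) $\Rightarrow$ (i) and the last statement. The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are clear.

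(iii) $\Rightarrow$ (iv): Write $B=kGb$ and $L=\HB=b\cH$. By Lemma \ref{dichotomy} it suffices to exclude $\fm L=0$, so assume this. For $D\in L$ the form $\tau\circ D$ vanishes on commutators. So there is $\delta_D\in{\rm Z}(B)$ with $\tau(D(a))=\tau(\delta_Da)$ for all $a$. For $z\in\fm$ the derivation $zD$ is inner, whence
$$0=\tau(zD(a))=\tau(D(za))-\tau(D(z)a)=\tau\big((\delta_Dz-D(z))a\big).$$
Thus $D(z)=\delta_Dz$, and $L$ acts on $\fm$ by commuting operators. Being perfect, $L$ kills $\fm$, and hence all of ${\rm Z}(kG)$. Therefore
$$\tau(DE(a))=\tau(E(\delta_Da))=\tau(\delta_E\delta_Da),$$
which is symmetric in $D$ and $E$. So $L=[L,L]$ is divergence free, and (A1) holds. Conditions (A2) and (A3) hold trivially with $e=b$. Proposition \ref{key} gives $L=0$, a contradiction.
\end{proof}

To pass to the whole group algebra one needs ${\rm H}^1(B_0,B_0)\ne0$ for the principal block $B_0$. For $p>5$ this is proved in \cite{ABR}, using the classification of finite simple groups.

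\begin{Cor}
Let $p>5$ divide $|G|$. Then ${\rm H}^1(kG,kG)$ is a product of simple Lie algebras if and only if $G$ has a normal $p$-complement and elementary abelian Sylow $p$-subgroups. It is simple if and only if $G$ is an elementary abelian $p$-group or a Frobenius group with a complement of order $p$.
\end{Cor}

\begin{proof}
If ${\rm H}^1(kG,kG)$ is a product of simple algebras, Theorem \ref{blocks} applies to $B_0$. A group with nilpotent principal block has a normal $p$-complement $K$. So $G=K\rtimes P$ with $P$ elementary abelian.

Conversely, all blocks of such a group are nilpotent. They correspond to the orbits of $P$ on the irreducible characters of $K$, with the stabilizers as defect groups. Each block of positive defect gives one simple factor. There is only one such block exactly when $P$ acts freely on the nontrivial characters, or equivalently on $K\setminus\{1\}$. This means that $K=1$, or that $G$ is a Frobenius group with complement $P$, which is then cyclic.
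\end{proof}

\begin{Rem}
For $p>5$, Antrobus \cite{An} has shown by means of the classification that every block of positive defect has a derivation which is not divergence free. For those primes his theorem could replace Proposition \ref{key} in the proof of Theorem \ref{blocks}.

We have not decided whether ``strongly semisimple'' can be weakened to ``semisimple'' in Theorem \ref{blocks}. By Lemma \ref{dichotomy}, in any further example $\HB$ would be annihilated by the radical of ${\rm Z}(B)$.
\end{Rem}

\end{document}
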